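\documentclass[a4paper,12pt]{amsart}
\usepackage{mathrsfs}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sS}{\mathscr{S}}

\begin{document}

\title{On isospectral sets of compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

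\begin{abstract}
We prove three results on closed homogeneous Riemannian manifolds with a given Laplace spectrum.
(1) They form finitely many compact real algebraic families. So the Osgood--Phillips--Sarnak compactness
conjecture holds for homogeneous manifolds, in every dimension and with no curvature hypothesis.
(2) Among homogeneous manifolds of the same or smaller dimension, they are characterized by finitely many
eigenvalues. (3) Only finitely many of them are geodesic orbit manifolds. In particular, only finitely many
normal homogeneous spaces have a given spectrum, as conjectured by Jun Yu.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A set of mutually isospectral closed Riemannian manifolds is expected to be compact: it should contain finitely
many diffeomorphism types, and the metrics on each should form a $C^{\infty}$ compact set modulo diffeomorphisms.
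Osgood, Phillips and Sarnak proved this for surfaces (\cite{OPS}). The three-dimensional case is treated in the
recent preprint \cite{LWZ}, which builds on \cite{Anderson}. For special homogeneous manifolds one has finiteness.
For flat tori this is due to Kneser (see \cite{Wolpert}). Gordon and Sutton proved it for compact symmetric spaces
(\cite{GS}). They also showed that a naturally reductive left-invariant metric on a compact simple group is
spectrally isolated among such metrics, and left open whether isolation can be improved to finiteness.

For normal homogeneous spaces the problem has been studied through the dimension datum of Larsen and Pink
(\cite{Larsen-Pink}, \cite{An-Yu-Yu}). Jun Yu proved that, for a fixed compact Lie group $G$ with a fixed
bi-invariant metric, only finitely many conjugacy classes of closed subgroups $H$ give quotients $G/H$ with a
prescribed spectrum (\cite[Theorem 3.6]{Yu-compactness}). For semisimple $G$ he then allowed the bi-invariant
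metric to vary (\cite[Theorem 4.2]{Yu-II}). That theorem controls the subgroups but not the metrics, and it
excludes central tori. He asked whether only finitely many normal homogeneous spaces have a given spectrum, up to
isometry (\cite[Question 4.1]{Yu-II}), and later stated this as a conjecture (\cite[Conjecture 4.1]{Yu-new}).

In this paper we remove both semisimplicity and normality from Yu's theorem. Fix the spectrum $\Sigma$ of a closed
manifold of dimension $d$. Theorem \ref{T:main} says that the homogeneous manifolds with spectrum $\Sigma$ form
finitely many compact real algebraic sets of invariant metrics on spaces $G_{i}/H_{i}$. This proves the compactness
conjecture for all homogeneous manifolds. The same theorem gives an integer $N$ such that a homogeneous manifold of
dimension at most $d$ has spectrum $\Sigma$ as soon as its first $N$ nonzero eigenvalues are those of $\Sigma$.
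Theorem \ref{T:finite} says that only finitely many geodesic orbit manifolds have spectrum $\Sigma$. These include
all normal homogeneous and all naturally reductive spaces, so this proves Yu's conjecture and answers the
finiteness question of Gordon and Sutton. Theorem \ref{T:conjugacy} extends Yu's statement on conjugacy classes to
arbitrary invariant metrics. Finiteness is false for general homogeneous metrics, because of the isospectral
deformations of Schueth and Proctor (\cite{Schueth}, \cite{Proctor}).

General homogeneous metrics come with no curvature bound, so a sequence of them may collapse in some directions
while becoming sub-Riemannian in others. As in \cite{Yu-compactness} and \cite{Yu-II}, we pass to a limit space
$G/H$. Here it is built from the eigenfunctions, and $G$ may be larger than the given groups. The main step is a
second order perturbation argument. If the given Laplacians did not descend to $G/H$, their eigenvalues would move
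by a term of order four in the representation, and no change of metric could cancel such a term. Once they
descend, the Hilbert basis theorem shows that the whole spectrum already lives on $G/H$, which leaves no room for
collapse. A Noetherian argument was used for a similar purpose by Buser and Courtois for Riemann surfaces
(\cite{Buser-Courtois}).

\smallskip

\noindent{\it Notation and conventions.} Manifolds are closed, connected and of positive dimension unless we say
otherwise. The spectrum of $M$ is the sequence $0=\lambda_{0}(M)<\lambda_{1}(M)\leq\cdots$ of eigenvalues of the
Laplacian on functions, with multiplicity. We call $M$ {\it homogeneous} if its isometry group $\Iso(M)$ is
transitive.

For a compact Lie group $G$, we denote by $G^{0}$ the identity component, by $\frg$ the real Lie algebra, by
$\widehat{G}$ the unitary dual, and by $\cR(G)$ the algebra of matrix coefficients. Representations are
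finite-dimensional, and unitary or orthogonal. The character group $X^{\ast}(T)$ of a torus is written additively.
Tori and semisimple groups may be trivial.

\section{The spectral datum of an invariant metric}

Let $G$ be a connected compact Lie group and $H$ a closed subgroup. Fix an $\Ad(G)$-invariant inner product on
$\frg$, and write $\frg=\frh\oplus\frm$ for the orthogonal decomposition. We use two standard facts
(\cite[Chapter III]{BtD}): $H$ is the stabilizer of a vector in some representation of $G$, and every
representation of $H$ embeds in a representation of $G$.

\subsection{Spectral classes}

For $q=\sum a_{i}Y_{i}^{2}\in\Sym^{2}(\frm)$, let $D(q)=-\sum a_{i}Y_{i}Y_{i}$, an element of the enveloping
algebra. It depends linearly on $q$. It acts on every representation $V$ by a Hermitian operator, which is
nonnegative if $q\geq 0$ and preserves $V^{H}$ if $q$ is $H$-invariant.

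We identify a $G$-invariant metric on $G/H$ with its dual, a positive definite element
$q\in\Sym^{2}(\frm)^{H}$. Its Laplacian is $D(q)$, acting on right $H$-invariant functions on $G$. On the
Peter--Weyl decomposition
\begin{equation}\label{Eq:PW}
L^{2}(G/H)=\widehat{\bigoplus}_{\rho\in\widehat{G}}V_{\rho}^{\ast}\otimes V_{\rho}^{H}
\end{equation}
it acts through the second factors. Let $q_{0}$ be the metric given by the fixed inner product. Then $D(q_{0})$
acts on $V_{\rho}^{H}$ by the Casimir eigenvalue $c_{\rho}\geq0$.

\begin{definition}
The spectral datum of $q\in\Sym^{2}(\frm)^{H}$ is the map
$$\sS_{H,q}:\widehat{G}\rightarrow\bbR[x],\qquad\rho\mapsto\det\big(x-D(q)|_{V_{\rho}^{H}}\big).$$
For a map $\sS:\widehat{G}\rightarrow\bbR[x]$, put $\cZ(\sS)=\{q\in\Sym^{2}(\frm)^{H}:\sS_{H,q}=\sS\}$. We call
$\cZ(\sS)$ a spectral class on $G/H$ if it contains a positive definite element.
\end{definition}

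The degree of $\sS_{H,q}(\rho)$ is $\dim V_{\rho}^{H}$, so the spectral datum refines the dimension datum of $H$.

\begin{lemma}\label{L:class}
The set $\cZ(\sS)$ is real algebraic, and it is defined by the equations $\sS_{H,q}(\rho)=\sS(\rho)$ for finitely
many $\rho$. A spectral class is compact and consists of mutually isospectral metrics.
\end{lemma}

\begin{proof}
The coefficients of $\sS_{H,q}(\rho)$ are polynomials in $q$, so the first assertion follows from the Hilbert basis
theorem. Let $q\in\cZ(\sS)$ be positive definite, and choose $a>0$ with $a^{-1}q_{0}\leq q\leq aq_{0}$. The roots of
$\sS(\rho)$ lie in $[a^{-1}c_{\rho},ac_{\rho}]$. Hence, for any $q'\in\cZ(\sS)$, the operators $D(aq_{0}-q')$ and
$D(q'-a^{-1}q_{0})$ are nonnegative on every $V_{\rho}^{H}$. They are thus nonnegative differential operators on
$G/H$, and their principal symbols are nonnegative. So $a^{-1}q_{0}\leq q'\leq aq_{0}$. Isospectrality follows from
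(\ref{Eq:PW}).
\end{proof}

\subsection{Algebras of matrix coefficients}

The next lemma is a well-known part of Tannaka duality.

\begin{lemma}\label{L:Tannaka}
Let $\cA\subset\cR(G)$ be a unital subalgebra stable under left translations and complex conjugation. Then $\cA$ is
finitely generated, and it is the algebra $\cR(G)^{K}$ of right $K$-invariants for a closed subgroup $K$.
\end{lemma}

\begin{proof}
Let $K$ be the group of all elements whose right translations fix $\cA$ pointwise. If $f(x)=f(y)$ for all
$f\in\cA$, then left translation gives $f(z)=f(zx^{-1}y)$ for all $f$ and $z$, so $x^{-1}y\in K$. By the
Stone--Weierstrass theorem, $\cA$ is dense in $C(G/K)$. As isotypic components are finite-dimensional,
$\cA=\cR(G)^{K}$. By the descending chain condition on closed subgroups, some finite-dimensional subspace of $\cA$,
stable under left translations and conjugation, defines the same group $K$. By what we just proved, it generates
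$\cA$.
\end{proof}

\subsection{A comparison of orders}

Let $U$ be the $H$-module $\frm\oplus\Sym^{2}(\frm)$, with an invariant inner product. For $u=(\xi,q)\in U$ and
$w\in V^{H}$, write $$uw=\xi w+D(q)w\in V.$$ The map $u\mapsto uw$ is $H$-equivariant. Put
$f_{u}(\rho)=\sum_{\alpha}|uw_{\alpha}|^{2}$, where $\{w_{\alpha}\}$ is an orthonormal basis of $V_{\rho}^{H}$. Let
$\mathcal{L}$ be the finite-dimensional space of functions on $\widehat{G}$ of the form
$$\rho\mapsto\tr\big(D(q')|_{V_{\rho}^{H}}\big),\qquad q'\in\Sym^{2}(\frm)^{H}.$$

\begin{lemma}\label{L:order}
If $u=(\xi,q)$ and $f_{u}\in\mathcal{L}$, then $q=0$.
\end{lemma}

\begin{proof}
Write $l=\dim G/H$. Let $\delta$ and $\delta_{u}$ be the distributions on $G/H$ which send $\psi$ to $\psi(e)$ and
to $((\xi+D(q))\psi)(e)$. By (\ref{Eq:PW}) and Schur orthogonality, their Sobolev norms for the metric $q_{0}$ are
given, up to a common constant, by
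$$\|\delta\|_{-s}^{2}=\sum_{\rho}\frac{\dim V_{\rho}\,\dim V_{\rho}^{H}}{(1+c_{\rho})^{s}},\qquad
\|\delta_{u}\|_{-s}^{2}=\sum_{\rho}\frac{\dim V_{\rho}\,f_{u}(\rho)}{(1+c_{\rho})^{s}}.$$
Every $q'$ lies between two multiples of $q_{0}$. So $f_{u}\in\mathcal{L}$ gives
$f_{u}(\rho)\leq Cc_{\rho}\dim V_{\rho}^{H}$, and hence $\|\delta_{u}\|_{-s}^{2}\leq C\|\delta\|_{1-s}^{2}$. This is
finite for $s>l/2+1$. If $q\neq0$, the Fourier transform of $\delta_{u}$ in the chart $Y\mapsto\exp(Y)H$ is a
polynomial of degree exactly two. Then $\|\delta_{u}\|_{-s}$ is finite only for $s>l/2+2$, a contradiction.
\end{proof}

\section{Homogeneous spaces with stable eigenvalues}

Let $\omega$ be an ultrafilter on a set $I$. A statement holds for {\it almost all} $n\in I$ if it holds on a set
in $\omega$. Limits are taken along $\omega$, and {\it bounded} means bounded on a set in $\omega$. Objects indexed
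by $n$ need only be defined for almost all $n$. Recall that a function with finitely many values is constant for
almost all $n$, and that bounded families in a finite-dimensional space converge.

Fix a sequence $\Sigma$ of real numbers $0=\lambda_{0}<\lambda_{1}\leq\lambda_{2}\leq\cdots\rightarrow\infty$, a
connected compact semisimple Lie group $S$, and an integer $k\geq1$. For each $n$, let $T_{n}$ be a torus, let
$G_{n}=S\times T_{n}$, and let $M_{n}=G_{n}/H_{n}$ be a $k$-dimensional quotient with a $G_{n}$-invariant metric.

\begin{theorem}\label{T:stable}
Assume that, for each $j$, we have $\lambda_{j}(M_{n})=\lambda_{j}$ for almost all $n$. Then there are a torus $T$,
a closed subgroup $H$ of $G=S\times T$, and a spectral class $\cZ$ on $G/H$ with spectrum $\Sigma$, such that the
following hold for almost all $n$.
\begin{enumerate}
\item There are a homomorphism $\phi_{n}:G_{n}\rightarrow G$ with $\phi_{n}(H_{n})\subset H$ and a metric
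$p_{n}\in\cZ$ such that the induced map $\pi_{n}:M_{n}\rightarrow(G/H,p_{n})$ is a surjective Riemannian submersion.
\item If $\Sigma$ is the spectrum of a manifold of dimension $d\geq k$, then $\pi_{n}$ is an isometry.
\end{enumerate}
If all $T_{n}$ are trivial, then $T$ is trivial and $\phi_{n}$ is an inner automorphism of $S$.
\end{theorem}

We divide the proof into five steps. By the assumption, for each $c$ the spectrum of $M_{n}$ and $\Sigma$ have the
same part in $[0,c]$ for almost all $n$.

\medskip

\noindent{\it Step 1, low eigenvalues.}

Choose an $\Ad(H_{n})$-stable complement of $\frh_{n}$ in $\frg_{n}$, and a basis $X_{n,1},\dots,X_{n,k}$ of it
which is orthonormal for the metric of $M_{n}$. The Laplacian of $M_{n}$ is given by
$$A_{n}=-\sum_{i}X_{n,i}X_{n,i}.$$
By a {\it system} we mean a Hermitian space $V$ with a unitary representation of $G_{n}$ on it for each $n$. The
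dimension of $V^{H_{n}}$ is constant for almost all $n$, and the eigenvalues of $A_{n}$ on $V^{H_{n}}$ are
eigenvalues of $M_{n}$. List them in increasing order. Each one either tends to infinity, or is bounded and hence
constant for almost all $n$. We call the latter constants the {\it low eigenvalues} of $V$. Let
$E_{n}(V)\subset V^{H_{n}}$ be the span of the corresponding eigenvectors, and let $E(V)=\lim E_{n}(V)$, the limit
in the Grassmannian.

Equivalently, $E(V)$ is the set of limits of vectors $v_{n}\in V^{H_{n}}$ whose {\it energy}
$$\langle A_{n}v_{n},v_{n}\rangle=\sum_{i}|X_{n,i}v_{n}|^{2}$$
is bounded. This description and the Leibniz rule give two properties.
\begin{enumerate}
\item[(E1)] A linear or antilinear map $V\rightarrow V'$ which is $G_{n}$-equivariant for almost all $n$ sends
$E(V)$ into $E(V')$.
\item[(E2)] $E(V)\otimes E(V')\subset E(V\otimes V')$, and $E(\bbC)=\bbC$ for the trivial system.
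\end{enumerate}

\medskip

\noindent{\it Step 2, the limit space.}

Let $\Lambda^{\ast}$ be the ultraproduct of the groups $X^{\ast}(T_{n})$. Its elements are families
$\chi=(\chi_{n})$, two of which are identified if they agree for almost all $n$. It is torsion-free. A
representation $\sigma$ of $S$ and an element $\chi\in\Lambda^{\ast}$ give a system $\sigma\otimes\chi$ on
$V_{\sigma}$. Put
$$\Lambda=\{\chi:E(\sigma\otimes\chi)\neq0\text{ for some }\sigma\},\qquad
\Lambda_{0}=\{\chi:E(1\otimes\chi)\neq0\}.$$
By (E1) and (E2), these are subgroups of $\Lambda^{\ast}$.

\begin{lemma}\label{L:lattice}
The group $\Lambda$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\chi\in\Lambda_{0}$, and view $\chi_{n}$ as a character of $G_{n}$. For almost all $n$ it is trivial on
$H_{n}$, so it is an eigenfunction on $M_{n}$. Its eigenvalue is $|a_{n}(\chi)|^{2}$, where
$$a_{n}(\chi)=\big(\sqrt{-1}\,d\chi_{n}(X_{n,i})\big)_{1\leq i\leq k}\in\bbR^{k}.$$
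This eigenvalue is bounded, and it is at least $\lambda_{1}$ for almost all $n$ if $\chi\neq0$. So
$\chi\mapsto\lim a_{n}(\chi)$ embeds $\Lambda_{0}$ as a discrete subgroup of $\bbR^{k}$, and $\Lambda_{0}$ is
finitely generated.

For $\chi\in\Lambda^{\ast}$, let $\cA_{\chi}\subset\cR(S)$ be spanned by the functions $s\mapsto\ell(\sigma(s)v)$,
where $\sigma$ is any representation, $\ell\in V_{\sigma}^{\ast}$ and $v\in E(\sigma\otimes\chi)$. By (E1) and (E2),
$$\cA_{\chi}=\bigoplus_{\sigma\in\widehat{S}}V_{\sigma}^{\ast}\otimes E(\sigma\otimes\chi),\qquad
\cA_{\chi}\cA_{\chi'}\subset\cA_{\chi+\chi'},\qquad\overline{\cA_{\chi}}=\cA_{-\chi}.$$
If $\chi\in\Lambda_{0}$, then $1\in\cA_{\chi}$. Otherwise every function in $\cA_{\chi}$ has integral zero. Thus
$\cA_{\chi}$ depends only on $\chi+\Lambda_{0}$, and different cosets give orthogonal subspaces. So
$\sum_{\chi}\cA_{\chi}$ is an algebra graded by $\Lambda/\Lambda_{0}$, and all its graded pieces are nonzero. By
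Lemma \ref{L:Tannaka} it has finitely many generators, which we may take homogeneous. Their degrees generate
$\Lambda/\Lambda_{0}$.
\end{proof}

So $\Lambda$ is free of finite rank. Let $T$ be the torus with $X^{\ast}(T)=\Lambda$, and put $G=S\times T$.
Representatives for a basis of $\Lambda$ define homomorphisms $\iota_{n}:\Lambda\rightarrow X^{\ast}(T_{n})$ such
that $(\iota_{n}(\chi))_{n}$ represents $\chi$ for every $\chi\in\Lambda$. Dually we get homomorphisms
$\phi_{n}:G_{n}\rightarrow G$ which are the identity on $S$. Through them, every representation $V$ of $G$ becomes a
system. By (E1) and (E2), Lemma \ref{L:Tannaka} applies to
$\bigoplus_{\rho}V_{\rho}^{\ast}\otimes E(V_{\rho})\subset\cR(G)$. It gives a closed subgroup $H\subset G$ such that
\begin{equation}\label{Eq:E}
E(V)=V^{H}\quad\text{for every representation $V$ of $G$.}
\end{equation}

\begin{lemma}\label{L:count}
As a multiset, $\Sigma$ is the union over $\rho\in\widehat{G}$ of the low eigenvalues of $V_{\rho}$, each repeated
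$\dim V_{\rho}$ times.
\end{lemma}

\begin{proof}
Fix $\lambda\geq0$, and let $m\geq0$ be its multiplicity in $\Sigma$. The $\lambda$-eigenspace of $M_{n}$ has
dimension $m$ for almost all $n$. The semisimple group $S$ has finitely many irreducible representations of
dimension at most $m$. So for almost all $n$ this eigenspace is the $G_{n}$-module
$\bigoplus_{j=1}^{r}(\sigma_{j}\otimes\chi_{j,n})^{\ast}$, where $r$ and $\sigma_{j}\in\widehat{S}$ do not depend on
$n$. Put $\chi_{j}=(\chi_{j,n})_{n}\in\Lambda^{\ast}$. Let $(\sigma,\chi)\in\widehat{S}\times\Lambda^{\ast}$. By
(\ref{Eq:PW}) for $M_{n}$, the multiplicity of $\lambda$ as a low eigenvalue of $\sigma\otimes\chi$ is the number of
$j$ with $(\sigma_{j},\chi_{j})=(\sigma,\chi)$. In particular $\chi_{j}\in\Lambda$. Since
$\widehat{G}=\widehat{S}\times\Lambda$ and $\sum_{j}\dim\sigma_{j}=m$, the lemma follows.
\end{proof}

\medskip

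\noindent{\it Step 3, a normalization.}

We conjugate $\phi_{n}$ by the nearest point construction familiar from the theorem on neighboring subgroups
(cf.\ \cite{MZ}). Choose a representation $V_{0}$ of $G$ and a vector $v\in V_{0}$ with stabilizer $H$. By
(\ref{Eq:E}), there are $v_{n}\in E_{n}(V_{0})$ with $v_{n}\rightarrow v$. For almost all $n$, the orbit $Gv$ has a
unique point nearest to $v_{n}$. We can write it as $x_{n}v$ with $x_{n}\rightarrow e$. Replace $\phi_{n}$ by
$x_{n}^{-1}\phi_{n}(\cdot)x_{n}$ and $v_{n}$ by $x_{n}^{-1}v_{n}$. This replaces $E_{n}(V)$ by $x_{n}^{-1}E_{n}(V)$,
so it changes neither the low eigenvalues nor (\ref{Eq:E}).

Now $v$ is the unique point of $Gv$ nearest to $v_{n}$. As $K_{n}=\phi_{n}(H_{n})$ fixes $v_{n}$, it fixes $v$, and
so $K_{n}\subset H$. Let $\nu$ be the orthogonal complement of $\frg v$ in $V_{0}$ for the real part of the inner
product. It is an $H$-stable real subspace containing $v$ and $v_{n}-v$. Hence
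\begin{equation}\label{Eq:normal}
v_{n}\in\nu.
\end{equation}

Decompose $\frg=\frh\oplus\frm$ as in Section 2, and write
$$d\phi_{n}(X_{n,i})=Y_{n,i}+Z_{n,i},\qquad Y_{n,i}\in\frm,\quad Z_{n,i}\in\frh.$$
{\it The vectors $Y_{n,i}$ are bounded.} Indeed,
$$X_{n,i}v_{n}=Y_{n,i}v+Y_{n,i}(v_{n}-v)+Z_{n,i}v_{n},$$
and the last term lies in $\nu$. The map $Y\mapsto Yv$ is injective on $\frm$. Projecting to $\frg v$, we get
$|X_{n,i}v_{n}|\geq(c-o(1))|Y_{n,i}|$ for a constant $c>0$, and the energy of $v_{n}$ is bounded.

Put
$$p_{n}=\sum_{i}Y_{n,i}^{2}\in\Sym^{2}(\frm),\qquad\xi_{n}=-\sum_{i}[Z_{n,i},Y_{n,i}]\in\frm,$$
$$u_{n}=(\xi_{n},p_{n})\in U,\qquad B_{n}=-\sum_{i}Z_{n,i}Z_{n,i}.$$
All of these are $K_{n}$-invariant, because $\sum_{i}X_{n,i}\otimes X_{n,i}$ is $H_{n}$-invariant. Since $\frh$
annihilates $V^{H}$, we have
\begin{equation}\label{Eq:Au}
A_{n}w=u_{n}w\qquad(w\in V^{H})
\end{equation}
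for every representation $V$ of $G$. The vector $\xi_{n}$ lies in $[\frh,\frm]$, which is orthogonal to $\frm^{H}$.
So the average of $u_{n}$ over $H$ is $(0,\bar{p}_{n})$, where $\bar{p}_{n}$ is the average of $p_{n}$. Put
$u'_{n}=u_{n}-(0,\bar{p}_{n})$.

\medskip

\noindent{\it Step 4, the Laplacians descend to $G/H$.}

For a real or complex representation $W$ of $H$, put $W'_{n}=W^{K_{n}}\cap(W^{H})^{\perp}$. Thus
$W^{K_{n}}=W^{H}\oplus W'_{n}$, and $u'_{n}\in U'_{n}$. The operator $B_{n}$ on $W$ is self-adjoint and nonnegative,
and it preserves $W'_{n}$. Let $R_{n}=b(B_{n})$, where $b(t)=t^{-1/2}$ for $t>0$ and $b(0)=0$. An $H$-equivariant
real-linear map intertwines the operators $B_{n}$, hence also the operators $R_{n}$. In particular,
\begin{equation}\label{Eq:natural}
R_{n}(uw)=(R_{n}u)w\qquad(u\in U,\ w\in V^{H}).
\end{equation}
For a representation $V$ of $G$, let $A'_{n}$ be the compression of $A_{n}$ to $V'_{n}$.

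\begin{lemma}\label{L:gap}
For every representation $W$ of $H$, the least eigenvalue of $B_{n}$ on $W'_{n}$ tends to infinity. For every
representation $V$ of $G$, we have $\|R_{n}A'_{n}R_{n}-1\|\rightarrow0$ on $V'_{n}$. (Both statements are vacuous if
the space is zero for almost all $n$.)
\end{lemma}

\begin{proof}
The energy of any unit vectors $w_{n}\in V'_{n}$ tends to infinity. Otherwise, by (\ref{Eq:E}), their limit would be
a unit vector in $V^{H}\cap(V^{H})^{\perp}$. As the $Y_{n,i}$ are bounded, the triangle inequality gives
$$\big|\langle A_{n}w,w\rangle^{1/2}-\langle B_{n}w,w\rangle^{1/2}\big|\leq
\Big(\sum_{i}|Y_{n,i}w|^{2}\Big)^{1/2}\leq C|w|\qquad(w\in V).$$
This proves the first statement for $W=V$. It then shows that
$\langle A_{n}w,w\rangle/\langle B_{n}w,w\rangle\rightarrow1$ uniformly for $0\neq w\in V'_{n}$, which is the second
statement. A general $W$ embeds in some $V$, and the embedding carries $W'_{n}$ into $V'_{n}$.
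\end{proof}

So on $W'_{n}$ the operator $R_{n}$ equals $B_{n}^{-1/2}$ for almost all $n$, and its norm tends to $0$.

\begin{lemma}\label{L:key}
We have $u'_{n}=0$ for almost all $n$.
\end{lemma}

\begin{proof}
Suppose that $u'_{n}\neq0$ for almost all $n$. Then $\epsilon_{n}=|R_{n}u'_{n}|>0$ for almost all $n$. Put
$$\hat{u}_{n}=\epsilon_{n}^{-1}R_{n}u'_{n},\qquad u=(\xi,q)=\lim\hat{u}_{n}.$$
This is a unit vector of $U$. We will show that $q=0$, and then that $\xi=0$.

Let $V$ be a representation of $G$. Since $E_{n}(V)\subset V^{H}\oplus V'_{n}$ converges to $V^{H}$, for almost all
$n$ it is the graph of a linear map $C_{n}:V^{H}\rightarrow V'_{n}$, and $C_{n}\rightarrow0$. As $A_{n}$ preserves
this graph, there is an endomorphism $L_{n}$ of $V^{H}$ with
\begin{equation}\label{Eq:graph}
A_{n}(w+C_{n}w)=L_{n}w+C_{n}L_{n}w\qquad(w\in V^{H}).
\end{equation}
The operators $L_{n}$ are bounded, because $A_{n}$ is bounded on $E_{n}(V)$. The trace of $L_{n}$ is the sum $t(V)$
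of the low eigenvalues of $V$, which does not depend on $n$.

By (\ref{Eq:Au}), $A_{n}w=D(\bar{p}_{n})w+u'_{n}w$, with the first term in $V^{H}$ and the second in $V'_{n}$. So the
$V'_{n}$-component of (\ref{Eq:graph}) is
$$u'_{n}w+A'_{n}C_{n}w=C_{n}L_{n}w.$$
Put $F_{n}=\epsilon_{n}^{-1}B_{n}^{1/2}C_{n}$, so that $C_{n}=\epsilon_{n}R_{n}F_{n}$. Applying
$\epsilon_{n}^{-1}R_{n}$ and using (\ref{Eq:natural}), we get
$$\hat{u}_{n}w+(R_{n}A'_{n}R_{n})F_{n}w=R_{n}^{2}F_{n}L_{n}w.$$
By Lemma \ref{L:gap} this gives $(1-o(1))\|F_{n}\|\leq C$. Hence $F_{n}$ is bounded, and the same equation gives
\begin{equation}\label{Eq:first}
\lim F_{n}w=-uw\qquad(w\in V^{H}).
\end{equation}
Next, take the inner product of (\ref{Eq:graph}) with $w$. As $A_{n}$ and $R_{n}$ are self-adjoint,
\begin{align*}
\langle L_{n}w,w\rangle&=\langle D(\bar{p}_{n})w,w\rangle+\langle C_{n}w,u'_{n}w\rangle\\
&=\langle D(\bar{p}_{n})w,w\rangle+\epsilon_{n}^{2}\langle F_{n}w,\hat{u}_{n}w\rangle.
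\end{align*}
Sum over an orthonormal basis of $V^{H}$ and use (\ref{Eq:first}). For each $\rho\in\widehat{G}$ we obtain
\begin{equation}\label{Eq:second}
t(V_{\rho})=\tr\big(D(\bar{p}_{n})|_{V_{\rho}^{H}}\big)-\epsilon_{n}^{2}\big(f_{u}(\rho)+o(1)\big).
\end{equation}

We now show $q=0$. Suppose first that $\lim\epsilon_{n}\in(0,\infty]$. Since $p_{n}-\bar{p}_{n}$ is bounded, Lemma
\ref{L:gap} gives $R_{n}(p_{n}-\bar{p}_{n})\rightarrow0$, and so $q=0$. Suppose next that $\lim\epsilon_{n}=0$. The
space $\mathcal{L}$ is finite-dimensional, so it is closed under pointwise limits. By (\ref{Eq:second}), the function
$\rho\mapsto t(V_{\rho})$ lies in $\mathcal{L}$. By (\ref{Eq:second}) again,
$$f_{u}(\rho)=\lim\epsilon_{n}^{-2}\Big(\tr\big(D(\bar{p}_{n})|_{V_{\rho}^{H}}\big)-t(V_{\rho})\Big),$$
so $f_{u}\in\mathcal{L}$. Lemma \ref{L:order} gives $q=0$.

Finally take $V=V_{0}$. Write $v_{n}=w_{n}+C_{n}w_{n}$, where $w_{n}$ is the average of $v_{n}$ over $H$. Then
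$w_{n}\rightarrow v$. The $H$-stable real subspace $\nu$ is preserved by averaging and by $B_{n}^{1/2}$. So
(\ref{Eq:normal}) gives $C_{n}w_{n}\in\nu$ and $F_{n}w_{n}\in\nu$. By (\ref{Eq:first}), $\xi v=uv\in\nu$. But
$\xi v\in\frg v$, so $\xi v=0$ and $\xi\in\frh\cap\frm=0$. This contradicts $|u|=1$.
\end{proof}

\medskip

\noindent{\it Step 5, conclusion.}

By Lemma \ref{L:key} and (\ref{Eq:Au}), for almost all $n$ the tensor $p_{n}$ is $H$-invariant and
\begin{equation}\label{Eq:descend}
A_{n}|_{V^{H}}=D(p_{n})|_{V^{H}}\quad\text{for all representations $V$ of $G$.}
\end{equation}
Let $\sS(\rho)$ be the monic polynomial whose roots are the low eigenvalues of $V_{\rho}$, and put $\cZ=\cZ(\sS)$.
Fix $\rho$. By (\ref{Eq:descend}), $A_{n}$ preserves $V_{\rho}^{H}$ and is bounded on it. This space has the same
dimension as $E_{n}(V_{\rho})$, so the two coincide for almost all $n$. Thus $\sS_{H,p_{n}}(\rho)=\sS(\rho)$ for
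almost all $n$. By Lemma \ref{L:class}, finitely many of these equations imply all the others. Therefore
$p_{n}\in\cZ$ for almost all $n$.

Fix such an $n$. The group $\phi_{n}(G_{n})$ contains $S$, so $\phi_{n}(G_{n})H$ is a closed subgroup containing $S$.
If it were proper, some nontrivial character $\chi$ of $G$ would be trivial on it. By (\ref{Eq:descend}), $0$ would
be a root of $\sS(\chi)$. It is also a root of $\sS(1)$. By Lemma \ref{L:count}, this contradicts $\lambda_{1}>0$.
Hence the equivariant map
$$\pi_{n}:M_{n}\rightarrow G/H,\qquad xH_{n}\mapsto\phi_{n}(x)H,$$
is surjective, and so it is a submersion. At the base point it sends the orthonormal basis $X_{n,i}$ to the vectors
$Y_{n,i}$. So $p_{n}=\sum_{i}Y_{n,i}^{2}$ is positive definite, and $\pi_{n}$ is a Riemannian submersion onto
$(G/H,p_{n})$. Thus $\cZ$ is a spectral class, and its spectrum is $\Sigma$ by Lemma \ref{L:count}. This proves (1).

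Under the assumption of (2), Weyl's law gives $\dim G/H=d\geq k$. So $\pi_{n}$ is a Riemannian covering. Fix a
nonzero smooth function $\psi$ supported in an open ball of $G/H$. As $\cZ$ is compact, the Rayleigh quotient of
$\psi$ is at most some constant $c$ for all metrics in $\cZ$. Suppose that $\pi_{n}$ has degree at least two. Lift
$\psi$ to two different sheets over the ball and take the difference. This function is orthogonal to
$\pi_{n}^{\ast}L^{2}(G/H)$, and its Rayleigh quotient is at most $c$. The subspace $\pi_{n}^{\ast}L^{2}(G/H)$ is
spanned by eigenfunctions and already accounts for all of $\Sigma$. So $M_{n}$ has more eigenvalues in $[0,c]$ than
$\Sigma$ has, which is false for almost all $n$. This proves (2).

The last assertion of Theorem \ref{T:stable} is clear from Steps 2 and 3.\qed

\section{Compactness and finiteness of isospectral sets}

\subsection{Homogeneous manifolds}

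\begin{theorem}\label{T:main}
Let $\Sigma=(\lambda_{j})_{j\geq0}$ be the spectrum of a closed connected Riemannian manifold of dimension $d$. There
are an integer $N$ and finitely many quotients $G_{i}/H_{i}$ of connected compact Lie groups, each with a compact
real algebraic set $\cZ_{i}$ of $G_{i}$-invariant metrics, with the following property. For a closed connected
homogeneous Riemannian manifold $M$ of dimension at most $d$, these conditions are equivalent:
\begin{enumerate}
\item $M$ has spectrum $\Sigma$;
\item $\lambda_{j}(M)=\lambda_{j}$ for all $j\leq N$;
\item $M$ is isometric to $(G_{i}/H_{i},q)$ for some $i$ and some $q\in\cZ_{i}$.
\end{enumerate}
Each $\cZ_{i}$ is a spectral class, and in (3) one can choose $i$ and $q$ so that $G_{i}$ maps onto
$\Iso(G_{i}/H_{i},q)^{0}$.
\end{theorem}

\begin{proof}
Let $I$ be the set of isometry classes of homogeneous manifolds of dimension at most $d$, and choose a representative
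$M_{n}$ for each $n\in I$. Choose a finite covering $G_{n}=S_{n}\times T_{n}$ of $\Iso(M_{n})^{0}$, with $S_{n}$ simply
connected semisimple and $T_{n}$ a torus. It acts transitively on $M_{n}$. Since $\dim G_{n}\leq d(d+1)/2$, there are
finitely many possibilities for $S_{n}$.

Let $I_{N}\subset I$ be the set defined by condition (2). For a spectral class $\cZ$ with spectrum $\Sigma$ on a space
$G/H$, let $I(\cZ)$ be the set of $n$ such that $M_{n}$ is isometric to some $(G/H,q)$ with $q\in\cZ$ and with $G$
mapping onto $\Iso(G/H,q)^{0}$. By Lemma \ref{L:class}, it suffices to show that some $I_{N}$ is covered by finitely
many sets $I(\cZ)$.

If not, the sets $I_{N}$ and the complements of the sets $I(\cZ)$ have the finite intersection property. So they all
belong to an ultrafilter $\omega$. Both $S_{n}$ and $\dim M_{n}$ are constant for almost all $n$, and Theorem
\ref{T:stable} applies. It gives a spectral class $\cZ$ on some $G/H$, and $\phi_{n}$-equivariant isometries
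$M_{n}\cong(G/H,p_{n})$ with $p_{n}\in\cZ$, for almost all $n$. The subgroup $\phi_{n}(G_{n})$ maps onto
$\Iso(G/H,p_{n})^{0}$, and hence so does $G$. Thus $I(\cZ)\in\omega$, a contradiction.
\end{proof}

\begin{corollary}\label{C:OPS}
The closed homogeneous Riemannian manifolds with a given spectrum have finitely many diffeomorphism types, and they
form a compact set in the $C^{\infty}$ topology modulo diffeomorphisms. They fall into finitely many classes under
continuous isospectral deformations through homogeneous metrics.
\end{corollary}

\begin{proof}
The spectrum determines the dimension, so Theorem \ref{T:main} applies. Each $\cZ_{i}$ is a compact subset of a
finite-dimensional space of smooth tensors. Being real algebraic, it has finitely many path components.
\end{proof}

We also get \cite[Theorem 4.2]{Yu-II} for arbitrary invariant metrics. Here $G$ and $G/H$ may be disconnected.

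\begin{theorem}\label{T:conjugacy}
Let $G$ be a compact semisimple Lie group. Up to conjugacy, only finitely many closed subgroups $H$ have the property
that some $G$-invariant metric on $G/H$ has a prescribed spectrum.
\end{theorem}

\begin{proof}
Assume first that $G$ is connected, and suppose that $H_{1},H_{2},\dots$ are pairwise non-conjugate subgroups with this
property. Apply Theorem \ref{T:stable} with $G_{n}=S=G$ and a non-principal ultrafilter. For almost all $n$, the map
$\phi_{n}$ is inner and $\pi_{n}$ is bijective, so $H_{n}$ is conjugate to one fixed subgroup. This is a contradiction.

In general, the components of $G/H$ are all isometric to $G^{0}/L$, where $L=H\cap G^{0}$. Their number is the
multiplicity of $0$, so the spectrum of $G^{0}/L$ is determined. Hence $L$ lies in finitely many conjugacy classes. For
fixed $L$, the group $H/L$ is a subgroup of order at most $|G/G^{0}|$ in $N_{G}(L)/L$. A compact Lie group has only
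finitely many conjugacy classes of subgroups of bounded order.
\end{proof}

\subsection{Geodesic orbit manifolds}

A $G$-invariant metric on $G/H$ is a {\it $G$-geodesic orbit metric} if every geodesic is an orbit of a one-parameter
subgroup of $G$. A manifold $M$ is a {\it geodesic orbit manifold} if this holds for $G=\Iso(M)^{0}$ (\cite{KV}). In a
naturally reductive space, the geodesics through the base point are the curves $\exp(tY)H$ with $Y$ in the reductive
complement. So naturally reductive spaces, and in particular normal homogeneous spaces, are geodesic orbit manifolds.
So are weakly symmetric spaces (\cite{BKV}).

\begin{theorem}\label{T:finite}
Up to isometry, only finitely many closed geodesic orbit manifolds have a given spectrum. In particular, this holds for
normal homogeneous spaces, for naturally reductive spaces and for weakly symmetric spaces.
\end{theorem}

The proof needs one more lemma. Its analogue for Poisson brackets is known (see \cite{Jovanovic}).

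\begin{lemma}\label{L:commute}
Let $\Delta$ be the Laplacian of a $G$-geodesic orbit metric $q$ on $G/H$, and let $\Delta'$ be the Laplacian of any
$G$-invariant metric. Then $\Delta$ and $\Delta'$ commute.
\end{lemma}

\begin{proof}
Each trajectory of the geodesic flow of $q$ lies in a $G$-orbit of $T^{\ast}(G/H)$. So the symbol of $\Delta$ Poisson
commutes with every $G$-invariant function on $T^{\ast}(G/H)$. Hence $Q=[\Delta,\Delta']$ has order at most two.

Both Laplacians are real, and symmetric for the invariant measure. So $Q$ is real and $Q^{\ast}=-Q$. A real operator of
order at most two has the same second order symbol as its adjoint, so $Q$ has order at most one. As $Q1=0$, it is a
$G$-invariant vector field. Its symbol Poisson commutes with that of $\Delta$, which means that $Q$ is a Killing field
of $q$. Therefore $Q$ preserves each eigenspace of $\Delta$. For $f,f'$ in one such eigenspace,
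$$\langle Qf,f'\rangle=\langle\Delta'f,\Delta f'\rangle-\langle\Delta f,\Delta'f'\rangle=0.$$
Thus $Q$ vanishes on every eigenspace, and $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
By Theorem \ref{T:main}, including its last assertion, it suffices to show that a spectral class $\cZ$ on $G/H$ contains
finitely many $G$-geodesic orbit metrics.

If $D(q)$ vanishes on every $V_{\rho}^{H}$, then it is zero as a differential operator on $G/H$, and so $q=0$. As
$\Sym^{2}(\frm)^{H}$ is finite-dimensional, there is a representation $V$ such that $q\mapsto D(q)|_{V^{H}}$ is
injective on it. For the $G$-geodesic orbit metrics $q\in\cZ$, the Hermitian operators $D(q)|_{V^{H}}$ commute with each
other by Lemma \ref{L:commute}. So they are diagonal in a common basis. They all have the same characteristic polynomial,
so there are finitely many of them.
\end{proof}

Yu's conjecture follows for disconnected quotients too, since their components are mutually isometric and are counted by
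the multiplicity of $0$.

\begin{remark}\label{R:isolated}
A $G$-geodesic orbit metric $q$ is spectrally isolated among all $G$-invariant metrics on $G/H$. Indeed, let $q'$ be
isospectral to $q$ and close to it, and take $V$ as above. By Lemma \ref{L:commute}, the eigenvalues of $D(q')-D(q)$ on
$V^{H}$ are differences of eigenvalues of $(G/H,q)$ from a bounded interval. They are small, hence zero, and $q'=q$. For
bi-invariant metrics on $G$, this isolation is a theorem of Gordon, Schueth and Sutton (\cite{GSS}).
\end{remark}

\begin{remark}
The statements above are sharp in several respects. The set in Corollary \ref{C:OPS} can be infinite (\cite{Schueth},
\cite{Proctor}). Theorem \ref{T:finite} cannot be improved to uniqueness, even for simply connected normal homogeneous
spaces (\cite{Sutton}, \cite{An-Yu-Yu}). Taking the product of $M$ with a short circle shows that the dimension bound in
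Theorem \ref{T:main} is needed, and that $N$ cannot depend on $d$ alone when $d\geq2$. The circle subgroups of a two-torus
show that Theorem \ref{T:conjugacy} needs semisimplicity.
\end{remark}

\section{Questions}

Our proofs are not effective. They give no estimate for $N$ or for the number of spectral classes.

\begin{question}
Is the number of mutually isospectral geodesic orbit manifolds bounded in terms of the dimension alone?
\end{question}

Remark \ref{R:isolated} does not cover nearby metrics which are invariant only under a smaller transitive group.

\begin{question}
Is every geodesic orbit manifold spectrally isolated among all homogeneous manifolds?
\end{question}

Step 2 of the proof of Theorem \ref{T:stable} uses that a transitive group acts on the eigenspaces, and that functions can
be multiplied. The first property fails for locally homogeneous manifolds, and the second fails for sections of a bundle.

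\begin{question}
Does Corollary \ref{C:OPS} hold for closed locally homogeneous manifolds? Does Theorem \ref{T:finite} have an analogue for
the hermitian vector bundles attached to $\tau$-dimension data in \cite{Yu-II}?
\end{question}

\end{document}
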